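# Chaotic synchronization induced by arbitrarily weak multiplicative time-correlated Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a common zero-mean Ornstein–Uhlenbeck noise stabilizes the synchronized double scroll in chains of Chua's circuits with a steep diode, provided its correlation time lies in an explicit window. Inside the window small mismatches decay exponentially, while on both sides of it, and without noise, they grow. The noise can be arbitrarily weak compared with the attractor, and the chain can have any length. The coupling needed for stable synchronization is reduced by an arbitrarily large factor.

---

Noise can make a nonlinear system more orderly, the best known example being stochastic resonance [Gammaitoni et al., 1998]. In simulations, a sufficiently strong common noise synchronizes chaotic oscillators [Toral et al., 2001; Zhou & Kurths, 2002], with a threshold that depends on its color [Wang et al., 2009]. For coupled cells, Pérez-Muñuzuri & Lorenzo [1999] measured the synchronization error of three Chua's circuits and found a dip of 8–15% at an intermediate correlation time. Related effects have been studied numerically [Lorenzo & Pérez-Muñuzuri, 1999; Busch et al., 2001]. Theorems on noise-induced order exist for diffusions driven by white noise [Flandoli et al., 2017; Koo et al., 2026] and for maps [Blumenthal & Nisoli, 2021]. Windows of favorable time scales have been derived for maps with randomly switched links [Golovneva et al., 2017]. We know of no proof that the color of a common noise opens and closes a window of synchronization in an array of chaotic flows.

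In this Letter such a window is established for the equations of the 1999 experiment, with its linear components and a steeper diode. The noise is the same at every site. It is the stationary solution of

$$d\xi=-\frac{\xi}{\tau}\,dt+\sqrt{2\theta}\,dW,\qquad \theta=\frac{\sigma^2}{\tau},\tag{1}$$

where $\tau$ is the correlation time. The standard deviation $\sigma<1/e$ is held fixed when $\tau$ varies, and we write $\ell=\ln(1/\sigma)$.

The array is a chain of $N\ge2$ circuits with free ends,

$$\begin{aligned}
C_1\dot V_{1,j}&=\frac{V_{2,j}-V_{1,j}}{R}-h(V_{1,j}+\xi)+\frac{V_{1,j+1}+V_{1,j-1}-2V_{1,j}}{R_c},\\
C_2\dot V_{2,j}&=\frac{V_{1,j}-V_{2,j}}{R}+i_{L,j},\qquad L\,\frac{di_{L,j}}{dt}=-V_{2,j}-r_0\,i_{L,j}.
\end{aligned}$$

Here $h(V)=G_bV+(G_a-G_b)B_p\,\mathrm{sat}(V/B_p)$, and sat clips its argument to $[-1,1]$. The components are $(C_1,C_2,L,r_0,R)=(10\,\mathrm{nF},100\,\mathrm{nF},10\,\mathrm{mH},20\,\Omega,1.1\,\mathrm{k}\Omega)$. Put

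$$c=10(1+RG_b),\qquad w=\frac1{10R(G_b-G_a)},\qquad D=\frac{10R}{R_c}.$$

We measure all times in units of $RC_2$, and all voltages, including $\xi$ and $Ri_L$, in units of $B_p/w$. The states $X_j=(x_j,y_j,z_j)$ then obey

$$\dot X_j=A(c)X_j+e_1\big[u_j-(c-10)\xi-D(\Lambda x)_j\big],\qquad u_j=\mathrm{sat}\frac{x_j+\xi}{w},\tag{2}$$

$$A(c)=\begin{pmatrix}-c&10&0\\1&-1&1\\0&-12.1&-0.22\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\\0\end{pmatrix}.$$

The Laplacian $\Lambda$ of the chain has eigenvalues $\lambda_k=2-2\cos[(k-1)\pi/N]$, $k=1,\dots,N$.

The characteristic polynomial of $A(c)$ is $\Pi(s)=(s+c)Q(s)-10(s+0.22)$, with $Q(s)=s^2+1.22s+12.32$. Let $c_*\approx6.325$ be the larger root of $(c+1.22)(1.22c+2.32)=12.32c-2.2$. Near $c_*$ the eigenvalues are $\mu,\bar\mu,-p$, and $\mu(c_*)=i\omega$. Define $\rho=Q(\mu)/\Pi'(\mu)$, $\rho_3=1-2\,\mathrm{Re}\,\rho$ and $x_*=Q(0)/\Pi(0)$. At $c_*$,

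$$\omega\approx3.168,\quad p\approx7.545,\quad \rho\approx0.0517-0.0695\,i,\quad \rho_3\approx0.897,\quad x_*\approx0.1627.$$

Throughout, $c=c_*-\varepsilon$ with $\varepsilon>0$ small. Since $d\mu/dc=-\rho$, the two scrolls spiral outwards at the slow rate $\varepsilon\,\mathrm{Re}\,\rho+O(\varepsilon^2)$.

We use eigencoordinates $(Z,r)\in\mathbb C\times\mathbb R$ in which $A=\mathrm{diag}(\mu,-p)$, $e_1=(2\rho,\rho_3)$, and the first component of a vector is $\mathrm{Re}\,Z+r$. A state is described by the coordinates of $X-E$, where $E=-A^{-1}e_1$ is the positive equilibrium, so that $x=x_*+\mathrm{Re}\,Z+r$. The negative scroll is treated by the symmetry $(X,\xi)\to(-X,-\xi)$. Initial states are taken in

$$\mathcal U=\{|Z|\ge0.09,\ |Z|+|r|\le0.15\}.$$

As $w\to0$, a noise-free circuit becomes the relay system $\dot X=AX+e_1\,\mathrm{sgn}\,x$; compare Brown & Chua [1992]. We first characterize its motion.

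**Lemma 1.** *Let $P$ be the point $(Z,r)=(-x_*,0)$, and let $\varepsilon$ be small. Almost every relay orbit from $\mathcal U$ is bounded and crosses $x=0$ at times $t_1<t_2<\cdots$. The crossings lie within $O(\sqrt\varepsilon)$ of $\pm P$ and have incoming speeds $0<a_n=O(\sqrt\varepsilon)$. Moreover, $\varepsilon(t_{n+1}-t_n)=S+O(\sqrt\varepsilon)$ with $S\approx9.5$. For fixed $g\ge0$, the matrix $\exp[A(c+g\varepsilon)(t_{n+1}-t_n)]$ is uniformly bounded and its $(1,1)$ entry is $\Gamma(g)+O(\sqrt\varepsilon)$. The function $\Gamma$ has only isolated zeros, and $\Gamma(0)\ne0$.*

*Proof.* An orbit from $\mathcal U$ first reaches $x=0$ at a time between $1/\varepsilon$ and $12/\varepsilon$, when $r$ is exponentially small. Since $|Z|$ gains $O(\varepsilon)$ per turn, at that time $|Z|\le x_*+O(\varepsilon)$. Hence $Z=-x_*+O(\sqrt\varepsilon)$ and $\dot x=O(\sqrt\varepsilon)$.

At $c_*$, the mirror image $-P$ has coordinates

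$$Z_+=x_*-4i\rho/\omega\approx0.0994\,e^{-i\varphi},\quad \varphi\approx0.716,\qquad r_+=-2\rho_3/p\approx-0.238.$$

The *reference arc* issuing from it is

$$x(t)=x_*+|Z_+|\cos(\omega t-\varphi)+r_+e^{-pt},\qquad x(0)=0,\quad \dot x(0)=2.$$

For $0<\omega t\le2\varphi$ we have $x\ge|r_+|(1-e^{-pt})>0$, and afterwards $x>0.05$. At $t=1/2$ the arc is interior to $\mathcal U$. An orbit that crosses transversally follows this arc within $O(\sqrt\varepsilon)$, so the cycle repeats.

The linear orbits through the line $x=\dot x=0$ form a null set, and the flow through transversal crossings is a local diffeomorphism. Almost every orbit therefore has no tangency.

Between crossings, $Z_+e^{\mu(t_{n+1}-t_n)}=-x_*+O(\sqrt\varepsilon)$. Taking moduli gives $S=\ln(x_*/|Z_+|)/\mathrm{Re}\,\rho$. The $(1,1)$ entry of $e^{At}$ is $2\,\mathrm{Re}(\rho e^{\mu t})+\rho_3e^{-pt}$. Replacing $c$ by $c+g\varepsilon$ shifts $\mu$ by $-\rho g\varepsilon+O(\varepsilon^2)$, whence

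$$\Gamma(g)=-2\,\mathrm{Re}\Big(\frac{\rho x_*}{Z_+}e^{-\rho gS}\Big)\approx-0.28\,e^{-0.49g}\cos(0.66g-0.22).\qquad\square$$

This double scroll is chaotic. By the standard saltation rule [di Bernardo et al., 2008], a crossing multiplies the first component of a tangent vector by $1+2/a_n$ and leaves the others unchanged. Since $\Gamma(0)\neq0$, a vector close to the direction $e_1$ just after one crossing is again close to it after the next. In between it is stretched by a factor at least of order $\varepsilon^{-1/2}$.

Synchronization is measured by the error used in the experiment, on a record of length $T$:

$$K_T=\frac1T\int_0^T\frac1{N-1}\sum_{j=2}^N(x_{j-1}-x_j)^2\,dt.\tag{3}$$

We keep $T$ finite because the outer regions are unstable and Gaussian noise is unbounded. From now on a bar denotes the mean over the chain, and

$$\Delta_j=X_j-\bar X,\qquad v=\bar x+\xi,\qquad \Omega=\max_jx_j-\min_jx_j.$$

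As in Pecora & Carroll [1998], let $\Delta^k$ be the components of $\Delta$ along orthonormal eigenvectors of $\Lambda$. We use the norm

$$\|\Delta\|^2=\sum_{k\ge2}|\Delta^k|^2_{c+D\lambda_k},\qquad |X|_{c'}^2=\frac{|Z|^2}{2|\rho|}+\frac{r^2}{\rho_3},$$

where the eigencoordinates and residues are those of $A(c')$.

The effect of the noise is described by three theorems. The first gives the window.

**Theorem 1.** *There are absolute constants $\varepsilon_0,b_0>0$ with the following property. Suppose that $5\varepsilon/\lambda_2\le D\le\varepsilon_0$, that $\sigma\ell\le\varepsilon$, and that*

$$\sigma\ell\ \le\ \tau\ \le\ \varepsilon_0\,\sigma^2/w.\tag{4}$$

*Put $T_*=\exp[b_0\min(\varepsilon,\tau)^2/\sigma^2]$. Let $M>1$, $\bar X(0)\in\mathcal U$ and $\|\Delta(0)\|<w/(4000M^5)$. Then, with probability at least $1-1/M-1/T_*$,*

$$\|\Delta(t)\|\le20M^5\,\|\Delta(0)\|\,e^{-\varepsilon t/30}\qquad\text{for all }t\le T_*,\tag{5}$$

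*and the array keeps alternating between the two scrolls during this time.*

For the other two, fix $N$ and put $D=g\varepsilon$, where $g>0$ satisfies $\Gamma(g\lambda_k)\ne0$ for all $k\ge2$. This excludes only a discrete set of $g$.

**Theorem 2.** *There is $b=b(N,g)>0$ such that, for each small $\varepsilon$ and almost every $\bar X(0)\in\mathcal U$, the following holds for a nonempty open cone of directions $\Delta_0$. Let $\Delta(0)=\iota\Delta_0$, and let $\sigma\to0$ with $\sigma^{10}\le w\le\sigma/\ell$ and $\iota/w\to0$. Suppose that the noise is switched off, or that*

$$\tau\ell/\sigma\to0,\qquad\text{or}\qquad \tau w/\sigma^2\to\infty.\tag{6}$$

*Then for every $n$, with probability tending to one,*

$$K_T\ge \frac{b'\iota^2}{T}\Big(\frac b\varepsilon\Big)^n\qquad\text{at }T=t_n+1,\tag{7}$$

*where $b'>0$ does not depend on $n$.*

**Theorem 3.** *Let $\varepsilon=w^{0.8}$ and $\sigma=w^{0.9}$. There is $\eta_0=\eta_0(N,g)>0$ such that, for small $w$, some initial states with $\bar X(0)\in\mathcal U$ and $\|\Delta(0)\|=O(w^{1.1})$ reach $\Omega>\eta_0$ before time $25/\varepsilon$. This happens without noise. It also happens, with probability $1-o(1)$ as $w\to0$, for all sufficiently small and all sufficiently large $\tau$.*

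When $g\lambda_2\ge5$, the initial states in Theorems 2 and 3 are also covered by Theorem 1. The same array, started in the same state and driven at the same noise amplitude, therefore synchronizes or separates according to the value of $\tau$ alone. By (4) and (6), the upper edge of the window has order $\sigma^2/w$, and the lower edge is $\sigma$ up to a logarithmic factor.

For intermediate $\tau$ the intuition is as follows. Without noise, two nearby circuits approach the threshold slowly and switch at noticeably different times, which produces the large multiplier $1+2/a_n$. A rough common signal pushes them across together, much as a fluctuating current makes the spike times of a neuron reproducible [Mainen & Sejnowski, 1995]. For diffusions with discontinuous drift, the derivative of the flow is known to be the exponential of a local time [Aryasova & Pilipenko, 2012]. We bound the corresponding occupation time independently of the approach speed.

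*Proof of Theorem 1.* Fix a small absolute constant $\eta$, and then take $\varepsilon_0\ll\eta$. By (4), $w/\theta\le\varepsilon_0$ and $w\ll\eta$. Put $w'=1.01w$ and

$$J(t)=\frac1w\int_0^t\mathbf 1\{|v|\le w'\}\,dt'.$$

*(i) Growth of the mismatch.* Let $B=2|\rho|+\rho_3$, which is below $1.08$ near $c_*$. Then $|e_1|_{c'}=\sqrt B$, and the first component of a vector $X$ is at most $\sqrt B\,|X|_{c'}$ in modulus. Also

$$\mathrm{Re}\,\mu(c+D\lambda_k)\le-0.05(D\lambda_k-\varepsilon)\le-0.2\varepsilon\qquad(k\ge2).$$

While $\|\Delta\|\le w/200$ we have $|x_j-\bar x|\le w/100$, so all the $u_j$ equal $\mathrm{sgn}\,v$ when $|v|>w'$. At all times, $\sum(u_j-\bar u)^2\le w^{-2}\sum(x_j-\bar x)^2$. Projecting (2) on the modes $k\ge2$ gives

$$\|\Delta(t)\|\le\|\Delta(0)\|\exp[-0.2\,\varepsilon t+1.08\,J(t)].\tag{8}$$

*(ii) Cycles.* A cycle starts with $\bar X\in\mathcal U$, up to reflection. Its *approach* lasts until $v=-\eta$, and the cycle ends half a time unit later. We stop the process at time $T_*$, or earlier if one of the following occurs:

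- (a) $\|\Delta\|$ reaches $w/200$;
- (b) $|\xi|$ reaches $\eta\min(\varepsilon,\tau)$;
- (c) the time spent in $v\le w'$ during one approach reaches $\eta$.

During an approach, the coordinates of $\bar X-E$ are driven by the input $\bar u-1-(c-10)\xi$. Before stopping, the modulus of this input has integral at most $50\eta$ over a time $12/\varepsilon$. Thus $(Z,r)$ stays within $O(\eta)$ of the free spiral. Once the free amplitude exceeds $x_*$ by a large enough multiple of $\eta$, the level $v=-\eta$ is reached within one turn. The approach therefore lasts less than $12/\varepsilon$, with $|Z|\le x_*+O(\eta)$ throughout. It follows that $v\le w'$ forces $\bar X=P+O(\sqrt\eta)$.

After the approach, the reflected mean follows the reference arc within $O(\sqrt\eta)$, with initial velocity close to 2. Hence $|v|\ge\eta/2$ until the cycle ends, and it ends in $-\mathcal U$ with $|Z|=|Z_+|+O(\sqrt\eta)$. Every cycle after the first lasts at least $9/\varepsilon$.

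At $P$ we have $x=0$ and $10y=-1$. Since $|\xi|/\tau\le\eta$, during an approach

$$dv=\beta\,dt+\sqrt{2\theta}\,dW,\qquad \beta\le-1.9\ \text{ if } v<-w',\qquad \beta\le0.1\ \text{ if }|v|\le w'.\tag{9}$$

*(iii) Events (b) and (c) are rare.* Take $b_0=\eta^2/20$. The Gaussian tail bound for suprema, applied on intervals of length $\tau$, gives

$$\mathbb P\Big(\sup_{[0,T]}|\xi|\ge d\Big)\le C(1+T/\tau)\,e^{-d^2/4\sigma^2}.\tag{10}$$

Since $1/\tau\le e^\ell\le T_*$, event (b) has probability $O(T_*^{-3})$.

For (c), let $F$ be the $C^1$ function equal to $-v$ for $v\le-w'$, equal to $0$ for $v\ge w'$, and quadratic in between. By (9), $\theta F''+\beta F'\ge1.9$ on $v\le w'$. Also $0\le F\le\eta$ during the approach. If (c) occurs, the martingale part of $F(v)$ has fallen to $-0.9\eta$ with quadratic variation at most $2\theta\eta$. By the exponential martingale inequality this has probability at most $e^{-\eta/(5\theta)}\le T_*^{-4}$ per cycle. Together, (b) and (c) have probability below $1/T_*$.

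*(iv) The cost of a cycle.* Define a $C^1$ function $\psi$ as follows. For $v\le-w'$, let $\psi=e^{1.9(v+w')/\theta}$. On $[-w',w']$, let $\psi'$ decrease linearly to zero. For $v\ge w'$, let $\psi$ be constant. Then $\Psi=1+0.38\psi$ lies in $[1,1.4]$. By (9), $\theta\Psi''+\beta\Psi'\le0$ for $|v|>w'$, while for $|v|<w'$

$$\theta\Psi''+\beta\Psi'+\frac{\Psi}{4w}\le-\frac{0.357}{w}+\frac{0.08}{\theta}+\frac{0.35}{w}\le0.$$

Thus $\Psi(v)e^{J/4}$ is a supermartingale during an approach. The increment $J_n$ of $J$ in the $n$th stopped cycle therefore satisfies

$$\mathbb E\big[e^{J_n/4}\,\big|\,\text{past}\big]\le1.4.$$

Apply the maximal inequality to the supermartingale $1.4^{-n}e^{(J_1+\dots+J_n)/4}$. With probability at least $1-1/M$,

$$J_1+\dots+J_n\le4\ln M+4n\ln1.4\qquad\text{for all }n.$$

At most $2+\varepsilon t/9$ cycles begin by time $t$. Substitution in (8) gives (5) up to the stopping time, and (5) excludes event (a). $\square$

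We turn to the two limits of short and long correlation times. A very fast noise acts as a dither, which only smooths the characteristic [Zames & Shneydor, 1976]. A very slow one only shifts it. Neither removes the large multiplier.

Two deterministic estimates will be used. Let $Y$ be the Euclidean norm of the $(y,z)$ components of $\Delta$. For $0<\kappa<w$, set

$$q=w^{-1}\,\mathbf 1\{|v|\le w-\kappa,\ \Omega\le\kappa\}.$$

The diode term is nondecreasing in $x_j$, and it has slope $1/w$ at all sites when $q\neq0$. Subtracting the equations of the highest and lowest circuits gives, almost everywhere,

$$\dot\Omega\ge(q-C)\Omega-CY,\qquad \dot Y\le C(\Omega+Y).$$

Here and below, constants depend only on $N$ and $g$. The derivative of $Y/\Omega$ is then at most $C(1+Y/\Omega)^2$. So if $Y\le H\Omega$ at a time $t_0$, this ratio stays below $H+1$ on an interval whose length depends only on $H$. On such an interval, shortened if necessary, for $t_0\le t'\le t$,

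$$\Omega(t)\ge\tfrac12\,\Omega(t')\exp\int_{t'}^tq,\qquad Y(t)\le2Y(t_0)+C(t-t_0)\,\Omega(t).\tag{11}$$

Between crossings, $\Delta^k$ evolves with the matrix $A(c+g\lambda_k\varepsilon)$. By Lemma 1 and the choice of $g$, the whole propagator is bounded and its $xx$ block has a bounded inverse. Hence there are $\gamma,b_1,H>0$, independent of small $\varepsilon$, such that over this stretch

$$Y\le\gamma\Omega\ \text{ at the start}\quad\Longrightarrow\quad \Omega_{\rm end}\ge b_1\Omega_{\rm start}\ \text{ and }\ Y\le H\Omega\ \text{ at the end}.\tag{12}$$

This remains true if the endpoints are moved by at most a small constant, again called $\eta$.

**Lemma 2.** *Under the hypotheses of Theorem 2, choose $\iota\ll\kappa\ll w$, and let $I_i=[t_i-\eta,t_i+\eta]$. With probability tending to one, either $\Omega$ exceeds $\kappa$ on $I_i$, or $\int_{I_i}q\,dt\ge\ln(1+2/a_i)-1$.*

*Proof.* Since $\xi\to0$ in mean square, limit points of the $X_j$ solve the relay equation, with $\mathrm{sgn}\,0$ read as $[-1,1]$. This solution is unique because its crossings are transversal. So every circuit converges to the relay orbit in probability, uniformly on bounded intervals. By symmetry take the crossing to be downward, write $a=a_i$, and work on the event that $\Omega\le\kappa$ on $I_i$.

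*Long correlation time, or no noise.* Let $t_0$ be the first time in $I_i$ at which $v=2w$, and put $t=t_0+ws$. By (10), the drift of $\xi/w$ in the time $s$ is of order

$$\sigma\sqrt\ell/\tau=(\theta/w)(w/\sigma)\sqrt\ell\to0.$$

Its diffusion coefficient $\theta/w$ also tends to zero. Therefore $\tilde v=v/w$ converges to the solution of $d\tilde v/ds=-a-1+\mathrm{sat}\,\tilde v$. This passage contributes to $\int q\,dt$ an amount tending to

$$\int_{-1}^1\frac{d\tilde v}{a+1-\tilde v}=\ln\Big(1+\frac2a\Big).$$

*Short correlation time.* Let $t_0$ be the first time in $I_i$ at which $\bar x=\chi_0\sigma$, for a large constant $\chi_0$. Put

$$t=t_0+\sigma s,\qquad \chi=\bar x/\sigma,\qquad \zeta=\xi/\sigma,\qquad \nu=\tau/\sigma.$$

By the strong Markov property, $\zeta$ is an Ornstein–Uhlenbeck process with unit stationary variance and correlation time $\nu\to0$. By (10), $\nu\zeta(0)^2$ is of order $\nu\ln(1/\tau)\to0$, so its initial transient vanishes in $L^2(ds)$. On a fixed interval $[0,s_1]$, the occupation measure of $(s,\zeta)$ therefore converges to $ds\otimes\mathcal N(0,1)$, with second moments bounded in probability.

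Now $\bar u=\mathrm{sgn}(\chi+\zeta)$ unless $|\chi+\zeta|\le2w/\sigma\to0$. Hence $\chi$ converges to the solution of

$$d\chi/ds=-a-1+U(\chi),\qquad U(\chi)=\mathrm{erf}(\chi/\sqrt2).$$

Let $\tilde u=\mathrm{sat}[v/(w-\kappa)]$, and let $\Phi$ be its primitive as a function of $\chi+\zeta$. Itô's formula gives

$$\frac{w}{w-\kappa}\int q\,dt=\int\zeta\tilde u\,ds+\nu\,[\Phi]_0^{s_1}-\nu\int\tilde u\,d\chi-\sqrt{2\nu}\int\tilde u\,dW_s .$$

The last three terms vanish in probability. For a standard Gaussian $\zeta$, $\mathbb E[\zeta\,\mathrm{sgn}(\chi+\zeta)]=U'(\chi)$. So the first term converges to

$$\int_0^{s_1}U'(\chi)\,ds=\ln\frac{a+1-U(\chi(s_1))}{a+1-U(\chi_0)}.$$

This is arbitrarily close to $\ln(1+2/a)$ if first $\chi_0$ and then $s_1$ is large. $\square$

*Proof of Theorem 2.* Outside the intervals $I_i$, and up to time $t_n+1$, the relay orbit has $|x|\ge3d$ for some $d>0$. There the $u_j$ can differ only when $|\xi|>d$. The linear equation for $\Delta$ is thus perturbed by a matrix whose norm has integral at most

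$$Cw^{-1}\int_0^T\mathbf 1\{|\xi|>d\}\,dt.$$

The expectation of this quantity is $O(w^{-1}e^{-d^2/2\sigma^2})\to0$. Hence (12) applies between the $I_i$, with slightly changed constants.

Choose the cone of $\Delta_0$ so that the linear flow gives $Y<H\Omega$ at the start of $I_1$. Suppose that $Y\le H\Omega$ at the start of $I_i$ and that $\Omega\le\kappa$ on $I_i$. By Lemma 2 and (11), $\Omega$ is multiplied across $I_i$ by at least a constant times $\varepsilon^{-1/2}$. At the end of $I_i$ we have $Y/\Omega=O(\sqrt\varepsilon+\eta)\le\gamma$. Then (12) restores the hypothesis at the start of $I_{i+1}$.

By induction, there is a time in some $I_i$, $i\le n$, at which $Y\le(H+1)\Omega$ and

$$\Omega\ge\min\{\kappa,\ b''\iota\,(b/\varepsilon)^{n/2}\},$$

with $b''>0$ independent of $n$. Since $\kappa/\iota\to\infty$, the second entry is eventually the smaller. By (11), $\Omega$ keeps at least half this value for a fixed time. The integrand of (3) is at least $\Omega^2/(N-1)^2$, and (7) follows. $\square$

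*Proof of Theorem 3.* At fixed $w$, consider the interval $[0,25/\varepsilon]$. As $\tau\to0$, the solution converges uniformly in probability to that of the equations averaged over $\xi\sim\mathcal N(0,\sigma^2)$ [Khasminskii, 1966]. As $\tau\to\infty$, the noise freezes at $\xi(0)$, and $|\xi(0)|\le\sigma\ell/2$ with probability $1-o(1)$.

It therefore suffices to replace $u_j-(c-10)\xi$ by $f(x_j)$, where $f$ is Lipschitz and nondecreasing and

$$f(x)=\pm1+f_0+O(w^{10}),\qquad f'(x)=O(w^{10})\qquad\text{for }\pm x\ge\sigma\ell.$$

The constant $f_0=O(\sigma\ell)=o(\varepsilon)$ only shifts the equilibria by $o(\varepsilon)$. Put $\iota=w^{1.1}$.

*First crossing.* Successive minima of $x$ on the free spiral differ by an amount of order $\varepsilon$. Choose $\bar X(0)$ so that $0$ lies midway between two of them. Every circuit then enters the layer $|x|\le\sigma\ell$ with speed of order $\sqrt\varepsilon$, and crosses it in a time $o(\sqrt\varepsilon)$. Let $t_0$ be the first entrance time. Choose $\Delta(0)=O(\iota)$ in the complex eigenplanes, where the backward propagator is bounded, so that at $t_0$ we have $\Omega$ of order $\iota$ and $Y=O(\iota)$.

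Let $i$ and $j$ be the lowest and highest circuits at $t_0$. Put $\delta=b_2\iota/\sqrt\varepsilon$, with $b_2$ a small constant. Then $x_j(t_0+\delta)>x_i(t_0)$, and $\varepsilon\ll\delta\ll\sqrt\varepsilon$.

Suppose that $\Omega\le\delta$ on $[t_0,t_0+\eta]$, so that $Y=O(\iota+\eta\delta)$ there. At $P$ we have $\dot y=\omega^2x_*/10>0.1$. Hence $10[y_j(t+\delta)-y_i(t)]\ge\delta/2$, which dominates the coupling terms $O(D\delta)$. The comparison principle for the scalar equation $\dot x=-cx+f(x)+\text{forcing}$ gives $x_j(t+\delta)\ge x_i(t)$. Near the end of the interval $\dot x_j\le-3/2$, so $x_j(t)-x_i(t)\ge3\delta/2$, a contradiction.

Thus $\Omega$ reaches $\delta$. Estimate (11), with $q=0$, gives $\Omega\ge\delta/2$ and $Y\le\gamma\Omega$ at $t_0+\eta$. All circuits are still within $o(\sqrt\varepsilon)$ of the relay orbit.

*Second approach.* Reflect, and let $t'$ be the next time at which a circuit reaches $x=\sigma\ell$. As in Lemma 1, all circuits then have $Z=-x_*+O(\sqrt\varepsilon)$ and $r=o(\varepsilon)$. By (12), $\Omega\ge b_1\delta/2$ and $\|\Delta\|=O(\Omega)$. If $i$ and $j$ now denote the lowest and highest circuits at $t'$, then

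$$x_*-o(\varepsilon)\le|Z_i|\le x_*+O(\varepsilon),\qquad |Z_j|=|Z_i|-(1+o(1))\,\Omega.$$

Suppose that $\Omega\le\eta_0$ on $[t',t'+11]$. Then $\|\Delta\|=O(\eta_0)$, and the coupling inputs are $O(\varepsilon\eta_0)$. Since $\delta\gg\varepsilon$, circuit $j$ stays in $x>\sigma\ell$, close to the circle $|Z|=x_*$, $r=0$. Consequently $x_i\le\sigma\ell$ is possible only within $O(\sqrt{\eta_0})$ of $P$.

Near $P$, a negative input $f-1$ increases $|Z_i|$, because $\mathrm{Re}\,\rho>0$. It decreases $r_i$, because $\rho_3>0$. For small $\eta_0$ it follows that

$$d|Z_i|/dt\ge0.008\,\varepsilon,\qquad r_i\le O(\varepsilon\eta_0).$$

At some time in $[t'+5,t'+10]$, $Z_i$ is real and negative, and then $x_i\le-0.03\,\varepsilon<-\sigma\ell$. From that time on $\dot x_i<-1$, while $x_j>0$. So $\Omega$ exceeds $\eta_0$ within one time unit, a contradiction. $\square$

The dependence on the noise amplitude can be read from (4). The window is nonempty once $\sigma\ge w\ell/\varepsilon_0$, and the ratio of its edges grows with $\sigma$. The noise must therefore be large compared with the breakpoint $w$, but it may be arbitrarily small compared with the attractor, whose size is of order one. The size of the array enters the conditions on the parameters in Theorem 1 only through $D\lambda_2\ge5\varepsilon$, and neither the window nor the decay rate depends on $N$.

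The scope of these results is limited in three ways. They are asymptotic in the diode slopes and do not cover the experimental values $c=15/7$, $w=7/33$, so we do not claim to explain the measured curves. Theorem 1 concerns small initial mismatches. The instability is proved over any fixed number of switchings (Theorem 2) and up to a separation of order one (Theorem 3), but not as a lower bound on an infinite-time average.

In summary, the dip in the synchronization error at intermediate correlation times can be arbitrarily deep. From the same initial state, $TK_T/\iota^2$ stays bounded inside the window and grows at least like $(b/\varepsilon)^n$ on either side of it. Inside the window the coupling $D=5\varepsilon/\lambda_2$ suffices, whereas the noise-free array is still unstable at $D=g\varepsilon$, with $g$ as large as desired when $\varepsilon$ is small. The noise achieves this while the circuits continue to move on the double scroll.
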